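# The sharp rate of Ricci pinching on complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Kähler manifold of complex dimension $n\ge2$ with $\mathrm{Ric}\ge0$. Suppose that $\mathrm{Ric}_{\min}\ge\kappa(r)\,\mathrm{Ric}_{\max}$, where $r$ is the distance from a point and $\kappa$ is positive and nonincreasing. We prove that $M$ is compact or Ricci-flat if $\int^\infty\kappa(r)\,dr/r=\infty$. No other curvature or volume hypothesis is needed, and the integral condition is optimal in every dimension.

## 1. Introduction

Throughout, $(M,\omega)$ is a connected complete Kähler manifold of complex dimension $n\ge 2$ with nonnegative Ricci form $\rho$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\rho$, and put $S=\sum\lambda_i$ and $\det\rho=\prod\lambda_i$.

### Previous results

Hamilton, in real dimension three, and Ni, in general, asked whether pointwise Ricci pinching forces a complete manifold to be compact or Ricci-flat; see [Ni]. The best previous Kähler results that I know of are the following.

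* Liu and Ni [LN, Theorem 1.4] proved compactness under positive bisectional curvature, if outside a compact set the sectional curvature is nonnegative and $\lambda_1\ge\kappa\lambda_n$ for a constant $\kappa>0$.
* Yin [Y] proved that nonnegative bisectional curvature and constant pinching imply that $M$ is compact or flat.
* Deng and Ji [DJ] proved that constant pinching on all of $M$ implies that $M$ is compact or Ricci-flat, with no further hypothesis. Their estimates are for a fixed $\kappa$ and claim no uniformity as $\kappa\to0$.
* For decaying pinching, Liu and Ni [LN, Theorem 1.3] proved Ricci-flatness when $\lambda_1\ge c(\log r)^{-1/(n-1)}\lambda_n$ near infinity. They assume Euclidean volume growth, together with either nonnegative bisectional curvature or quadratic curvature decay. They give examples with $\lambda_1/\lambda_n\asymp(\log r)^{-1-\delta}$ and leave the optimal exponent open for $n\ge3$.

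### New results

We determine exactly how fast the pinching may decay.

**Theorem A.** *Let $\kappa:[0,\infty)\to(0,1]$ be nonincreasing, with*
$$\int_1^\infty\frac{\kappa(r)}r\,dr=\infty. \tag{1.1}$$
*Suppose that, for some $p\in M$ and some compact set $\Sigma\subset M$,*
$$\lambda_1(x)\ge\kappa(d(p,x))\,\lambda_n(x)\qquad\text{for all }x\notin\Sigma. \tag{1.2}$$

1. *If the Ricci curvature is positive definite at one point, then $M$ is compact.*
2. *If $\Sigma=\emptyset$, then $M$ is compact or Ricci-flat.*
3. *If $M$ is noncompact and has a positive Green function, then $M$ is Ricci-flat. This applies in particular under Euclidean volume growth.*

**Theorem B.** *Let $n\ge2$, and let $\kappa:[0,\infty)\to(0,1]$ be nonincreasing with $\int_1^\infty\kappa(r)\,dr/r<\infty$. Then $\mathbb C^n$ has a complete Kähler metric with positive bisectional curvature, Euclidean volume growth and quadratic curvature decay that satisfies (1.2) outside a compact set.*

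A Ricci-flat metric with nonnegative bisectional curvature is flat, so Theorem A contains all the rigidity and compactness theorems listed above. It allows $\kappa=c/\log r$, and even $\kappa=c/(\log r\,\log\log r)$, for any $c>0$. Thus the optimal logarithmic exponent is $1$ in every dimension, and the volume and extra curvature hypotheses in [LN] are not needed for compactness.

The Green function hypothesis in part 3 cannot be dropped. The product of a capped half-cylinder with a flat complex torus has nonzero, compactly supported Ricci curvature.

The main tool is the following inequality, which assumes no pinching. Let $V(x,r)=\operatorname{Vol}B(x,r)$, and let $v(x,r)$ be its ratio to the volume of a Euclidean ball of radius $r$ in $\mathbb R^{2n}$.

**Theorem C.** *There are constants $C$ and $\Lambda\ge2$, depending only on $n$, such that if $M$ is noncompact, $p\in M$ and $R\ge\Lambda r>0$, then*
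$$\Big(\int_{B(p,r)}\det\rho\;dV\Big)^{1/n}\int_r^R v(p,t)^{-1/n}\frac{dt}t\ \le\ C\sup_{x\in B(p,r)}\int_0^R\frac{t}{V(x,t)}\int_{B(x,t)}S\,dV\,dt .$$

**Corollary D.** *Suppose that $M$ is noncompact and*
$$\bar s:=\liminf_{R\to\infty}\frac1{\log R}\int_1^R\frac t{V(p,t)}\int_{B(p,t)}S\,dV\,dt<\infty .$$
*Then $\int_M\rho^n\le C(n)\,\bar s^{\,n}\lim_{t\to\infty}v(p,t)$. In particular, if $\mathrm{Ric}>0$ at one point, then $M$ has Euclidean volume growth.*

The hypothesis holds when the scalar curvature decays quadratically on average. Under quasi-positive *bisectional* curvature, such decay is known to be equivalent to Euclidean volume growth, by work of Liu, Ni and Ni–Tam; see [CL]. Under $\mathrm{Ric}>0$ alone, $\int_M\rho^n$ can be infinite when $n\ge3$ [LZ].

### Method and credit

We estimate the truncated Green potential of $S$ from both sides. For the lower bound, we evaluate a determinant of many anticanonical sections at independent Brownian particles. For the upper bound, we use the Jacobi equation to bound $\lambda_1$ by the drop in the Bishop–Gromov ratio.

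Bounding curvature from below by means of one $L^2$ section and the Poincaré–Lelong formula is a known technique; see [CZ]. Determinants of sections of high powers of a line bundle are used in [BB]. Applying Lelong's area bound at many zeros goes back to [Bo]. The passage from $\det\rho$ to $S^n$ by pinching is from [LN], and absorption of an $L^n$ norm inside a fixed ball also appears in [DJ]. None of the earlier pinching theorems is used.

## 2. Notation

In Sections 2–5, $M$ is noncompact. It therefore has infinite volume. In Sections 2–4, $c$ and $C$ denote positive constants depending only on $n$. Put $\theta=1-1/n\ge1/2$.

We have $v\le1$ and
$$4^{-n}v(x,r)\le v(x,2r)\le v(x,r), \tag{2.1}$$
and $v(x,\cdot)$ is nonincreasing by Bishop–Gromov. We use the resulting volume doubling freely. Define
$$Y(x,r)=1+\log\frac1{v(x,r)},\qquad \delta(x,r)=1-\frac{v(x,4r)}{v(x,r/2)}\in[0,1).$$
Since $1-a\le\log(1/a)$, telescoping gives
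$$\sum_{i\ge0}\delta(x,2^{-i}R)\le3\log\frac1{v(x,4R)}\le CY(x,R). \tag{2.2}$$

For a locally bounded measurable function $f\ge0$, set
$$s_f(x,r)=\frac{r^2}{V(x,r)}\int_{B(x,r)}f,\qquad U_f(x,R)=\int_0^Rs_f(x,r)\frac{dr}r,$$
$$K_f(x,r)=r^2V(x,r)^{-1/n}\|f\|_{L^n(B(x,r))}.$$
The factor $r^2V^{-1/n}$ is a constant multiple of $v^{-1/n}$. Hence both it and $K_f$ are nondecreasing in $r$.

The right side of Theorem C is $C\sup_xU_S(x,R)$. For $x\in B(p,r)$ and $t\ge r$, doubling gives $s_S(x,t)\le Cs_S(p,2t)$. Therefore
$$\sup_{x\in B(p,r)}U_S(x,R)\le r^2\sup_{B(p,2r)}S+CU_S(p,2R). \tag{2.3}$$

Let $\Box=\operatorname{tr}_\omega i\partial\bar\partial$, which is half the Laplace–Beltrami operator. Its heat kernel satisfies the Li–Yau bounds [LY]
$$\frac{c\,e^{-Cd(x,z)^2/t}}{V(x,\sqrt t)}\le H_t(x,z)\le\frac{C\,e^{-cd(x,z)^2/t}}{V(x,\sqrt t)}. \tag{2.4}$$

## 3. The lower bound: proof of Theorem C

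Let $L$ be the anticanonical bundle with its induced metric. Its curvature form is $\rho$. Put $m=\int_{B(p,r)}\det\rho\,dV$. We may assume $m>0$.

### 3.1. Interpolating sections

We use the Hörmander–Demailly estimate [D, Théorème 5.1] in the following form. Let a Hermitian holomorphic line bundle on a complete Kähler manifold have curvature form $\Theta$. Let $\psi$ be quasi-plurisubharmonic with $\Theta+i\partial\bar\partial\psi\ge\alpha\ge0$, where $\alpha$ is smooth. Let $\zeta$ be a smooth $\bar\partial$-closed bundle-valued $(n,1)$-form, compactly supported in $\{\alpha>0\}$. Then $\bar\partial u=\zeta$ has a solution with
$$\int|u|^2e^{-\psi}dV\le\int|\zeta|_\alpha^2e^{-\psi}dV,$$
provided the right side is finite. Here the $(0,1)$ factor of $\zeta$ is measured using $\alpha$.

**Lemma 1.** *For all large $k$ there are points $x_1,\dots,x_N\in B(p,r)$ and sections $\sigma_1,\dots,\sigma_N\in H^0(M,L^k)$ such that*
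$$cmk^n\le N\le C'k^n,\qquad |\sigma_a(x_a)|=1,\qquad\sigma_a(x_b)=0\ \ (a\ne b),\qquad\int_M|\sigma_a|^2\le C',$$
*where $C'$ is independent of $k$. On each fixed compact set, $\max_a|\sigma_a|^2\le e^{o(k)}$ uniformly.*

*Proof.* Regard $\rho$ as a Kähler metric on $\{\rho>0\}$. Choose an open set $\Omega\Subset B(p,r)\cap\{\rho>0\}$ of $\rho$-volume at least $m/2$. Each $x\in\overline\Omega$ is the centre of a holomorphic chart $z$ of uniform size, with a holomorphic frame $e$ of $L$, such that
$$\tfrac12\, i\partial\bar\partial|z|^2\le\rho\le2\,i\partial\bar\partial|z|^2,\qquad |e|\le1,\qquad|e(x)|=1 .$$
To obtain the frame, remove the pluriharmonic part of the 2-jet of $\log|e|^2$.

Fix a cutoff $0\le\chi\le1$ on $\mathbb C^n$, supported in $|w|<1$ and equal to $1$ on $|w|\le1/2$. The function $\psi_0=n\chi\log|w|^2\le0$ satisfies $i\partial\bar\partial\psi_0\ge-A_0\,i\partial\bar\partial|w|^2$ for some $A_0=A_0(n)>0$. Put $\ell=(2A_0/k)^{1/2}$.

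Let $\{x_a\}_{a=1}^N$ be a maximal subset of $\Omega$ that is $10\ell$-separated in the metric $\rho$. Denote the corresponding charts and frames by $z_a,e_a$. For large $k$ the sets $\{|z_a|<\ell\}$ are disjoint, and the $\rho$-balls of radius $10\ell$ about the $x_a$ cover $\Omega$. This gives both bounds on $N$.

The weight $\psi=\sum_a\psi_0(z_a/\ell)\le0$ satisfies $(k+1)\rho+i\partial\bar\partial\psi\ge\rho$. View sections of $L^k$ as $L^{k+1}$-valued $(n,0)$-forms, and put
$$\zeta_a=\bar\partial\big(\chi(z_a/\ell)e_a^k\big).$$
On the support of $\zeta_a$ we have $|\psi|\le C$ and $|\zeta_a|_\rho^2\le C\ell^{-2}$. This support has volume $O(\ell^{2n})$. So there is a solution of $\bar\partial u_a=\zeta_a$ with $\int|u_a|^2e^{-\psi}$ bounded independently of $k$ and $a$.

The solution is smooth. It vanishes at every $x_b$, because $e^{-\psi}$ is not integrable there. Take $\sigma_a=\chi(z_a/\ell)e_a^k-u_a$.

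Finally, given $\eta>0$, cover a compact set by finitely many charts with frames satisfying $\big|\log|e|^2\big|\le\eta$. The sub-mean value inequality gives $|\sigma_a|^2\le C_\eta e^{2k\eta}$ on that set. ∎

### 3.2. Stopped Brownian motion

Put $r_j=2^jr$, $t_j=r_j^2$, $B_j=B(p,r_j)$ and $V_j=V(p,r_j)$. Let $A=A(n)\ge2$ be a large constant, fixed below, and set $\Lambda=12A$. Let $J\ge1$ be the largest integer with $6Ar_J\le R$. Choose a smoothly bounded domain $D$ with
$$B(p,Ar_J)\subset D\subset B(p,2Ar_J).$$

Let $H^D$ be the Dirichlet heat kernel of $D$. Let $\nu_t^x$ be the law at time $t$ of Brownian motion started at $x$ and stopped on $\partial D$. It is a probability measure on $\overline D$, and $\nu_t^x\ge H_t^D(x,\cdot)\,dV$.

We claim that
$$H^D_t(x,z)\ge c/V_j\qquad(x,z\in B_j,\ \ t_j\le t\le t_{j+1},\ \ 0\le j<J). \tag{3.1}$$
By (2.4), $H_t$ satisfies such a bound. By the maximum principle, (2.4) and doubling,
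$$H_t(x,z)-H_t^D(x,z)\le\sup_{\tau\le t,\ y\in\partial D}H_\tau(x,y)\le\frac C{V_j}\sup_{u\ge1/4}u^ne^{-c(A-1)^2u}.$$
The last supremum tends to $0$ as $A\to\infty$. This fixes $A$ and proves (3.1).

For $x\in B_0$ and $z\in D$ we have $d=d(x,z)\le R/2$. By (2.4) and doubling, $H_t(x,z)\le C/V(x,\max(d,\sqrt t))$. Hence
$$\int_0^{t_J}H_t(x,z)\,dt\le C\int_d^R\frac{\tau\,d\tau}{V(x,\tau)}.$$
Fubini's theorem now gives
$$\int_0^{t_J}\!\!\int_DH_t^D(x,z)S(z)\,dV(z)\,dt\le CU_S(x,R). \tag{3.2}$$

Let $\sigma\not\equiv0$ be a holomorphic section of $L^k$ with zero set $Z$. Fix $x\in B_0$ and $0\le t<t'$, and put $G=\int_t^{t'}H_\tau^D(x,\cdot)\,d\tau$. If $G\ge g_0\ge0$ on $B_j$, then
$$\int\log|\sigma|^2d\nu_{t'}^x\ \ge\ \int\log|\sigma|^2d\nu_t^x+g_0\,\mathcal H^{2n-2}(Z\cap B_j)-k\int_DGS\,dV. \tag{3.3}$$
To see this, apply Dynkin's formula to $\varphi_\eta=\log(|\sigma|^2+\eta)$:
$$\int\varphi_\eta\,d\nu_{t'}^x-\int\varphi_\eta\,d\nu_t^x=\int_DG\,\Box\varphi_\eta\,dV .$$
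The measures $(\Box\varphi_\eta+kS)\,dV$ are nonnegative because $\rho\ge0$. By the Poincaré–Lelong formula, they converge weakly as $\eta\downarrow0$ to $2\pi$ times the area measure of the zero divisor. Lower semicontinuity of mass on the open set $B_j$ and monotone convergence give (3.3). The logarithmic integrals are allowed to equal $-\infty$.

### 3.3. The determinant

Keep $D$ fixed, let $k$ be large, and take the points and sections of Lemma 1. Define
$$\Phi(z_1,\dots,z_N)=\log\big|\det(\sigma_a(z_b))\big|^2,\qquad I(\tau_1,\dots,\tau_N)=\int\Phi\;d\nu^{x_1}_{\tau_1}\cdots d\nu^{x_N}_{\tau_N}.$$
Hadamard's inequality gives $\Phi\le N\log N+N\,o(k)=o(kN)$ on $\overline D^N$. Thus
$$I(0,\dots,0)=0,\qquad I(t_J,\dots,t_J)\le o(kN). \tag{3.4}$$

We advance the times one coordinate at a time. First move each $\tau_b$ from $0$ to $t_0$. Then, for $j=0,\dots,J-1$, move $\tau_1,\dots,\tau_N$ in this order from $t_j$ to $t_{j+1}$. Call this stage $j$.

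When all variables except $z_b$ are fixed, $\Phi=\log|\sigma(z_b)|^2$ for a holomorphic section $\sigma$ of $L^k$. *This section vanishes at the other $N-1$ points.* We apply (3.3) to it and integrate over the other points. By (3.2), the negative terms from all moves total at most
$$CkN\sup_{x\in B_0}U_S(x,R).$$

We now estimate the gain when $\tau_b$ is moved in stage $j$ and $b\le N/2$. By (3.1), we may take $g_0=cr_j^2/V_j$.

Put $a=c_1(V_j/N)^{1/(2n)}$, with $c_1=c_1(n)$ small. As $k\to\infty$ we have $a\to0$, so the metric on $\overline{B_j}$ is uniformly almost Euclidean at scale $a$ in holomorphic coordinates. For large $k$ we therefore have three facts.

* There are $N$ disjoint balls $B(y_i,2a)\subset B_j$. Indeed, a maximal $4a$-separated set in $B(p,r_j/2)$ has at least $cV_ja^{-2n}$ points.
* Each $B(y_i,a)$ has volume at least $cV_j/N$.
* A complex hypersurface meeting $B(y_i,a)$ has area at least $ca^{2n-2}$ in $B(y_i,2a)$. This is Lelong's area bound, applied in a chart.

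Call $B(y_i,a)$ *occupied* if it contains one of the other $N-1$ points. In (3.3) we may replace the area of $Z\cap B_j$ by $ca^{2n-2}$ times the number of occupied balls. The resulting inequality also holds if $\sigma\equiv0$, since both sides are then $-\infty$.

At least $N/2$ of the other points are still at time $t_j$. They are independent, and by (3.1) each lies in a given $B(y_i,a)$ with probability at least $c/N$. So each ball is occupied with probability at least $1-e^{-c/2}$. The expected gain in this move is therefore at least
$$c\,\frac{r_j^2}{V_j}\,Na^{2n-2}\ \ge\ cN^{1/n}v(p,r_j)^{-1/n}\ \ge\ ck\,m^{1/n}v(p,r_j)^{-1/n}.$$

In all other moves take $g_0=0$. Summing over the moves and using (3.4), we obtain
$$o(kN)\ \ge\ ckN\,m^{1/n}\sum_{j=0}^{J-1}v(p,r_j)^{-1/n}-CkN\sup_{x\in B_0}U_S(x,R).$$
Divide by $kN$ and let $k\to\infty$. Since $R<12Ar_J$, (2.1) shows that the sum is at least $c\int_r^Rv(p,t)^{-1/n}dt/t$. This proves Theorem C. ∎

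**Proof of Corollary D.** Fix $t\ge r$. Theorem C and (2.3) give, as $R\to\infty$,
$$m^{1/n}v(p,t)^{-1/n}\log(R/t)\le CU_S(p,2R)+O(1).$$
Divide by $\log R$ and take the lower limit to get $m\le C\bar s^{\,n}v(p,t)$. Let $t\to\infty$ and then $r\to\infty$. ∎

## 4. The upper bound

This section uses only Riemannian geometry. Curvature just before a cut point need not cause a proportional loss of volume, so we treat such points as an exceptional set.

**Lemma 2.** *Let $0<\varepsilon\le1$ and $\mathcal A=B(x,r)\setminus B(x,r/2)$. There is a measurable set $W\subset\mathcal A$ with*
$$\int_{\mathcal A\setminus W}\lambda_1\le\frac{C\delta(x,r)}{\varepsilon}\,\frac{V(x,r)}{r^2},\qquad\operatorname{Vol}W\le C\varepsilon\,\delta(x,r)V(x,r).$$

*Proof.* For a unit vector $\xi\in T_xM$, let $t_\xi\in(0,\infty]$ be the cut distance. Write the polar volume density as $t^{2n-1}a(t)$, where $a=b^{2n-1}$ and $b(0)=1$. Set $a=b=0$ for $t\ge t_\xi$.

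Put $q=\lambda_1/(2n-1)$ along the geodesic. Before the cut point, the traced Jacobi equation gives $(tb)''\le-q\,tb$. Hence $w=-t^2b'$ is nondecreasing there, and
$$w(t)\ge\int_0^tq\,\tau^2b\,d\tau\ge0.$$
In particular, $b$ is nonincreasing on $[0,\infty)$.

Let $W$ consist of the points $\exp_x(t\xi)$ with $r/2\le t<r$ and $t<t_\xi\le(1+\varepsilon)t$.

Suppose $t\in[r/2,r)$ and $(1+\varepsilon)t<t_\xi$. Then
$$b(r/2)-b(2r)\ge\int_t^{(1+\varepsilon)t}\frac{w(\tau)}{\tau^2}\,d\tau\ge\frac{\varepsilon\,w(t)}{2r}.$$
It follows that
$$\int_{r/2}^tq\,\tau^{2n-1}a\,d\tau\le r^{2n-3}b(r/2)^{2n-2}w(t)\le\frac{2r^{2n-2}}\varepsilon\big(a(r/2)-a(2r)\big).$$

If the direction $\xi$ contributes to $W$, then $a(2r)=0$, and the contributing values of $t$ form an interval of length at most $\varepsilon r$. Its contribution to $\operatorname{Vol}W$ is at most $\varepsilon r^{2n}\big(a(r/2)-a(2r)\big)$.

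It remains to integrate over $\xi$. Let $\bar a(t)$ be the average of $a(t)$ over the unit sphere. It is nonincreasing, and $v(t)=v(x,t)$ is its average over $[0,t]$ with weight $\tau^{2n-1}$. Thus
$$\bar a(r/2)\le v(r/2),\qquad v(4r)\le4^{-n}v(r/2)+(1-4^{-n})\,\bar a(2r).$$
These inequalities give
$$\bar a(r/2)-\bar a(2r)\le2\big(v(r/2)-v(4r)\big)\le C\delta(x,r)\,r^{-2n}V(x,r),$$
and both claims follow. ∎

**Proposition 3.** *Let $\kappa$ be positive and nonincreasing. Let $f\ge0$ be locally bounded and measurable, with $\kappa(d(x,\cdot))f\le\lambda_1$ on $B(x,R)$. Put $r_i=2^{-i}R$. Then for $0<\varepsilon\le1$,*
$$U_f(x,R)\le\frac C\varepsilon\sum_{i\ge0}\frac{\delta(x,r_i)}{\kappa(r_i)}+C\varepsilon^\theta\,Y(x,R)\,K_f(x,R).$$

*Proof.* Let $r\le R$, and write $\delta=\delta(x,r)$ and $\mathcal A=B(x,r)\setminus B(x,r/2)$. Apply Lemma 2, using $f\le\lambda_1/\kappa(r)$ off $W$ and Hölder's inequality on $W$. We get
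$$\frac{r^2}{V(x,r)}\int_{\mathcal A}f\le\frac{C\delta}{\varepsilon\kappa(r)}+C(\varepsilon\delta)^\theta r^2V(x,r)^{-1/n}\|f\|_{L^n(\mathcal A)}. \tag{4.1}$$

Since $M$ is noncompact, there is a point $z$ with $d(x,z)=3r$. Then $B(x,r)\subset B(z,4r)\setminus B(z,2r)$. Apply the same argument to $f1_{B(x,r)}$ on this annulus. Using $\delta(z,4r)\le1$ and doubling, we get
$$s_f(x,r)\le\frac C{\varepsilon\kappa(r)}+C\varepsilon^\theta K_f(x,r). \tag{4.2}$$

We also have the identity
$$s_f(x,r)=4^{1-n}\frac{v(x,r/2)}{v(x,r)}\,s_f(x,r/2)+\frac{r^2}{V(x,r)}\int_{\mathcal A}f .$$
If $\delta\le1/2$, the coefficient of $s_f(x,r/2)$ is at most $1/2$, because $n\ge2$; in this case we use (4.1). If $\delta>1/2$, we use (4.2), whose right side may be multiplied by $2\delta$. In both cases
$$s_f(x,r)\le\tfrac12s_f(x,r/2)+\frac{C\delta}{\varepsilon\kappa(r)}+C\varepsilon^\theta\Big(\delta K_f(x,R)+\delta^\theta R^2V(x,R)^{-1/n}\|f\|_{L^n(\mathcal A)}\Big).$$

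Sum this over $r=r_i$. The series $\sum_is_f(x,r_i)$ converges because $f$ is locally bounded, so the first term on the right can be absorbed. The annuli $\mathcal A_i$ are disjoint, so Hölder's inequality gives
$$\sum_i\delta(x,r_i)^\theta\|f\|_{L^n(\mathcal A_i)}\le\Big(\sum_i\delta(x,r_i)\Big)^\theta\|f\|_{L^n(B(x,R))}.$$
Now use (2.2), $Y\ge1$, and $U_f(x,R)\le C\sum_is_f(x,r_i)$. ∎

## 5. Proof of Theorem A

### 5.1. Part 1

Suppose that $M$ is noncompact and $\rho>0$ at some point. Move the base point $p$ to that point. Shifting the argument of $\kappa$ and dividing $\kappa$ by $n$ preserve (1.1), so we may assume
$$\kappa(d(p,\cdot))\,f\le\lambda_1\quad\text{on }M,\qquad f:=S\,1_{M\setminus\Sigma}.$$
Write $K=K_f$. Constants may now depend on $M,p,\Sigma$ and the function $\kappa$, but not on the parameters introduced below.

Define
$$F(R)=\int_1^Rv(p,t)^{-1/n}\frac{dt}t,\qquad E(R)=1+\int_1^R\frac{t\,dt}{V(p,t)}.$$
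For $R\ge2$, (2.1) gives
$$F(R)\ge\log R,\qquad F(R)\ge c\,v(p,R)^{-1/n},\qquad F(2R)\le CF(R). \tag{5.1}$$
The ratio of the integrand of $E$ to that of $F$ is a constant times $V(p,t)^{-\theta}$, which tends to $0$. Hence
$$E(R)=o(F(R)). \tag{5.2}$$

If $t\ge1$ and $B(x,t)$ meets $\Sigma$, then $V(x,t)\ge cV(p,t)$ by doubling. Since $S1_\Sigma$ is bounded and integrable, it follows that
$$U_{S1_\Sigma}(x,R)\le CE(R)\qquad(x\in M,\ R\ge1). \tag{5.3}$$
Finally, $\int_{B(p,1)}\det\rho>0$, so Theorem C gives
$$F(R)\le C\sup_{x\in B(p,1)}U_S(x,R)\qquad(R\ge\Lambda). \tag{5.4}$$

We want to combine (5.4) with Proposition 3. Steps 1 and 2 show that the error term $YK$ is negligible at sufficiently many scales.

**Step 1: polynomial bounds.** Let $R_*$ be large and let $0<\kappa_*\le\kappa(R_*)$. Put $Y_*=Y(p,R_*)$ and $E_*=E(R_*)$.

Suppose $d(p,x)+2R\le R_*$ and $R\ge\Lambda r$. For $x'\in B(x,r)$, doubling gives
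$$K(x',R)\le CK(x,2R),\qquad Y(x',R)\le Y(x',2R_*)\le CY_*.$$
Apply Proposition 3 at $x'$ with the constant function $\kappa_*$. With (2.2) and (5.3), this yields
$$\sup_{x'\in B(x,r)}U_S(x',R)\le C\Big(E_*+\frac{Y_*}{\varepsilon\kappa_*}+\varepsilon^\theta Y_*K(x,2R)\Big). \tag{5.5}$$

On $B(p,R_*)$ we have $\det\rho\ge\lambda_1^{n-1}\lambda_n\ge\kappa_*^{n-1}f^n/n$. Apply Theorem C at $x$, using $v(x,t)\le v(x,r)$ for $t\ge r$. We obtain
$$\kappa_*^\theta\log(R/r)\,K(x,r)\le C\Big(E_*+\frac{Y_*}{\varepsilon\kappa_*}+\varepsilon^\theta Y_*K(x,2R)\Big). \tag{5.6}$$

Let
$$Q=\sup\{K(x,r):d(p,x)+4\Lambda r\le R_*\}.$$
This is finite because $f$ is bounded on $B(p,R_*)$. If $(x,r)$ is admissible in this supremum, cover $B(x,2\Lambda r)$ by at most $C(n)$ balls $B(x_i,r/2)$ centred in it. Each pair $(x_i,r/2)$ is admissible. By doubling, $K(x,2\Lambda r)\le CQ$.

Take $R=\Lambda r$ in (5.6), and choose $\varepsilon=c_0\kappa_*Y_*^{-2}$. Since $\theta\ge1/2$, we have $\varepsilon^\theta Y_*\le c_0^\theta\kappa_*^\theta$. For a small fixed $c_0$ the last term can be absorbed after taking the supremum, and
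$$\kappa_*^\theta Q\le C\big(E_*+Y_*^3\kappa_*^{-2}\big). \tag{5.7}$$

Next use (5.4) and (5.5) with the same $\varepsilon$ and with $x=p$, $r=1$, $R=R_*/(8\Lambda)$. Then $K(p,2R)\le Q$, so (5.1) and (5.7) give
$$F(R_*)\le C\big(E_*+Y_*^3\kappa_*^{-2}\big).$$
By (5.2), the term $E_*$ can be absorbed for large $R_*$. Thus
$$E_*+e^{Y_*/n}\le CF(R_*)\le CY_*^3\kappa_*^{-2}.$$
Together with (5.7), this proves
$$Y_*\le C\log(2/\kappa_*),\qquad Q\le C\kappa_*^{-4}. \tag{5.8}$$

**Step 2: improving the bound on $K$.** Put $\gamma=1/(4n)$ and
$$\kappa_j=\kappa(2^j),\qquad v_j=v(p,2^j),\qquad\delta_j=\delta(p,2^j).$$
For a large integer $N_0$, define
$$\mathcal G=\{N\in\mathbb Z:\ N\ge N_0,\ \kappa_{3N}\ge N^{-1-\gamma}\}.$$
By (1.1) and monotonicity, $\sum_{N\ge1}\kappa_{3N}=\infty$. The terms with $N\notin\mathcal G$ have a finite sum. Therefore, for any choice of $N_0$,
$$\sum_{N\in\mathcal G}\kappa_N=\infty. \tag{5.9}$$

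For $N\in\mathcal G$, apply Step 1 with $R_*=2^{3N}$ and $\kappa_*=N^{-1-\gamma}$. By (5.8),
$$Y_*\le C\log N,\qquad K(p,2^{2N})\le CN^8.$$

Let $R_i=2^{N(1+i/(16n))}$ for $0\le i\le16n$. Apply (5.6) with $x=p$, $\varepsilon=1$, $r=R_i$ and $2R=R_{i+1}$. Here
$$\kappa_*^\theta\log(R/r)\ge cN^{1-\theta(1+\gamma)}\ge cN^{3\gamma}.$$
For large $N$ we conclude that
$$K(p,R_i)\le N^{-2\gamma}\big(E_*+N^{1+\gamma}+K(p,R_{i+1})\big).$$
Iterate this $16n$ times. Since $2\gamma\cdot16n=8$,
$$K(p,2^N)\le C\big(N^{-2\gamma}E_*+N^{1-\gamma}\big).$$

Moreover, $e^{Y_*}\le N^C$ and $n\ge2$, so
$$E_*\le E(2^N)+Ce^{Y_*}\int_{2^N}^\infty t^{1-2n}dt=E(2^N)+o(1).$$
Using (5.2) and $F(2^N)\ge N\log2$, we obtain
$$Y(p,2^N)\,K(p,2^N)=o\big(F(2^N)\big)\qquad(N\to\infty,\ N\in\mathcal G). \tag{5.10}$$

**Step 3: comparing the two bounds.** By (5.1), (5.4) and (2.3), we have $F(2^N)\le C+CU_S(p,2^N)$. Apply Proposition 3 at $p$ with the variable function $\kappa$ and $\varepsilon=1$. The scales $2^j\le1$ contribute a constant, by (2.2). With (5.3), this gives
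$$F(2^N)\le CE(2^N)+C\sum_{j=1}^N\frac{\delta_j}{\kappa_j}+CY(p,2^N)K(p,2^N).$$
By (5.2) and (5.10), the first and last terms on the right can be absorbed when $N\in\mathcal G$ and $N_0$ is large. Using (2.1), we arrive at
$$\sum_{j=1}^Nv_j^{-1/n}\le C\sum_{j=1}^N\frac{\delta_j}{\kappa_j}\qquad(N\in\mathcal G). \tag{5.11}$$

**Step 4: summation by parts.** Fix $P\in\mathcal G$. For $1\le j\le P$, let $\hat\jmath$ be the least element of $\mathcal G$ with $\hat\jmath\ge j$. Define
$$w_j=\kappa_{\hat\jmath}\,v_{\hat\jmath}^{1/n},\qquad w_{P+1}=0.$$
This sequence is nonincreasing, and $w_N-w_{N+1}=0$ unless $N\in\mathcal G$. Also $w_j\le\kappa_jv_j^{1/n}$, with equality for $j\in\mathcal G$.

Multiply (5.11) by $w_N-w_{N+1}$ and sum over $N\in\mathcal G$ with $N\le P$. This gives
$$\sum_{j\in\mathcal G,\ j\le P}\kappa_j\ \le\ \sum_{j=1}^Pw_jv_j^{-1/n}\ \le\ C\sum_{j=1}^P\frac{w_j\delta_j}{\kappa_j}\ \le\ C\sum_{j=1}^P\delta_jv_j^{1/n}.$$
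Recall that $\delta_j=1-v_{j+2}/v_{j-1}$. Since $1-a\le n(1-a^{1/n})$ on $[0,1]$ and $v_j\le v_{j-1}$,
$$\delta_jv_j^{1/n}\le n\big(v_{j-1}^{1/n}-v_{j+2}^{1/n}\big).$$
Hence $\sum_j\delta_jv_j^{1/n}\le3n$. Letting $P\to\infty$ contradicts (5.9). This proves part 1.

### 5.2. Parts 2 and 3

Suppose $M$ is noncompact. By part 1, $\lambda_1\equiv0$. Then (1.2) gives $\rho=0$ outside $\Sigma$. This proves part 2.

For part 3, suppose that $M$ has a positive Green function and that $S\not\equiv0$. Let $u<0$ be minus the minimal Green potential of the compactly supported function $S$, normalized by $\Box u=S$. By (2.4), $u\to0$ at infinity. By the Cheng–Yau gradient estimate, $|\nabla u|\to0$ as well.

Testing the equation with $\min(u+\eta,0)$ and letting $\eta\downarrow0$ gives $\int|\nabla u|^2\le2\int|u|S<\infty$. Bochner's formula with cutoffs then gives $\nabla^2u\in L^2$.

The closed form $\beta=\rho-i\partial\bar\partial u$ is trace-free, so $\beta^2\wedge\omega^{n-2}=-c_n|\beta|^2dV$ with $c_n>0$. Also
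$$(\rho^2-\beta^2)\wedge\omega^{n-2}=d\big(i\bar\partial u\wedge(\rho+\beta)\wedge\omega^{n-2}\big).$$
The form in parentheses and its differential are integrable. By Stokes' theorem with distance cutoffs, the left side has integral zero. Since $\rho^2\wedge\omega^{n-2}\ge0$, we get $\beta=0$.

Thus $\partial u$ is a holomorphic 1-form off $\operatorname{supp}S$. By Bochner's formula, $\log|\partial u|^2$ is subharmonic there, where we allow it to be identically $-\infty$ on a component.

Let $u_0=\max_{\operatorname{supp}S}u<0$. For every $T>0$, the function $\log|\partial u|^2+T(u-u_0)$ is subharmonic on $\{u>u_0\}$ and tends to $-\infty$ at infinity. By the maximum principle it is at most $\log\max_M|\partial u|^2$ on this set. Letting $T\to\infty$ gives $du=0$ on $\{u>u_0\}$.

This set has compact complement, so $u$ is constant along the tail of a ray. That is impossible, since $u<0$ and $u\to0$. Hence $S\equiv0$ and $M$ is Ricci-flat. ∎

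## 6. Sharpness: proof of Theorem B

We adapt the examples of [LN, Section 6], which use the following facts from Wu–Zheng [WZ]. Let $\xi$ be smooth on $[0,\infty)$, with $\xi(0)=0$, $\xi'>0$ and $\xi<1$. With $t=|z|^2$, put
$$h(t)=\exp\Big(-\int_0^t\frac{\xi(u)}u\,du\Big),\qquad H(t)=\int_0^th(u)\,du.$$
Then $g_{i\bar j}=(H/t)\delta_{ij}+(H/t)'\bar z_iz_j$ is a complete Kähler metric on $\mathbb C^n$ with positive bisectional curvature. The distance from the origin is
$$r(t)=2^{-1/2}\int_0^t\sqrt{h(u)/u}\,du,$$
and the ball of this radius has volume equal to a dimensional constant times $H(t)^n$. The curvature tensor in an adapted unitary frame is determined by the components
$$\mathsf A=\frac{\xi'}h,\qquad\mathsf B=\frac1{H^2}\int_0^t\xi'H,\qquad\mathsf D=\frac2{H^2}\int_0^t\xi h.$$
The Ricci eigenvalues are $\mathsf A+(n-1)\mathsf B$ and $\mathsf B+\frac n2\mathsf D$.

Now let $\kappa$ be as in Theorem B. The sequence $a_j=\kappa(2^{j/5})$ is summable. So is
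$$b_j=a_j\Big(\sum_{i\ge j}a_i\Big)^{-1/2},$$
and $b_j/a_j\to\infty$. Choose a smooth positive function $\eta$ on $[0,\infty)$ with
$$b_j\le\eta\le b_{j-1}+b_j+b_{j+1}\qquad\text{on }[2^j,2^{j+1}],\quad j\ge1.$$
Then $\eta$ is bounded, $\int_0^\infty\eta\,dt/(1+t)<\infty$, and $\eta(t)/\kappa(t^{1/5})\to\infty$. Define $\xi$ by $\xi(0)=0$ and $\xi'=c_2\eta/(1+t)$, with $c_2$ chosen so that $\xi(\infty)=1/2$.

Since $(th)'=(1-\xi)h$ and $0\le\xi\le1/2$, we have
$$th\le H\le2th,\qquad r\asymp\sqrt H,\qquad th\ge h(1)t^{1/2}\quad(t\ge1).$$
Thus the volume growth is Euclidean, and $r(t)\ge t^{1/5}$ for large $t$.

Because $t\xi'$ is bounded, each of $\mathsf A,\mathsf B,\mathsf D$ is at most $C/H$. So the curvature decays quadratically and $\lambda_n\le C/H$. For large $t$ we also have
$$\mathsf A\ge\frac{t\xi'}H\ge\frac{c\,\eta}H,\qquad\mathsf D\ge\frac cH.$$
Consequently, for all large $t$,
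$$\frac{\lambda_1}{\lambda_n}\ge c\,\eta(t)\ge\kappa(t^{1/5})\ge\kappa(r(t)).$$
This proves Theorem B. ∎

## References

[BB] R. Berman and S. Boucksom, *Growth of balls of holomorphic sections and energy at equilibrium*, Invent. Math. 181 (2010).

[Bo] E. Bombieri, *Algebraic values of meromorphic maps*, Invent. Math. 10 (1970).

[CL] P.-Y. Chan and M.-C. Lee, *Volume growth and gap theorem for manifolds with non-negative complex sectional curvature*, arXiv:2611.24575.

[CZ] B.-L. Chen and X.-P. Zhu, *Volume growth and curvature decay of positively curved Kähler manifolds*, arXiv:math/0211374.

[D] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

[DJ] Y. Deng and R. Ji, *Complete Kähler manifolds with pinched Ricci curvature*, arXiv:2610.40419.

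[LN] G. Liu and L. Ni, *Ricci pinching on complete Kähler manifolds*, arXiv:2610.16563.

[LY] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[LZ] G. Liu and B. Zhu, *Noncompactifiable Kähler threefolds with positive Ricci curvature*, arXiv:2611.25716.

[Ni] L. Ni, *Is a complete Riemannian manifold with positively pinched Ricci curvature compact*, arXiv:2510.10279.

[WZ] H. Wu and F. Zheng, *Examples of positively curved complete Kähler manifolds*, in Geometry and Analysis, No. 1, Adv. Lect. Math. 17 (2011).

[Y] H. Yin, *Ricci pinching on complete Kähler manifolds with nonnegative bisectional curvature*, arXiv:2610.22969.
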